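\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\V}{\mathrm{V}}
\newcommand{\rest}{{\restriction}}
\newcommand{\sub}{\subseteq}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\power}{\mathcal{P}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\SCFA}{\mathsf{SCFA}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\ATP}{\mathsf{ATP}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\SFP}{\mathsf{SFP}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\forces}{\Vdash}

\newtheorem{thm}{Theorem}[section]
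\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Tree preservation and the continuum]{Aronszajn tree preservation, the strong Friedman property and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is open whether the subcomplete forcing axiom $\SCFA$ is consistent with $2^\omega>\omega_2$. I show that forcing this over a model of $\GCH$ requires changing the cofinality of a regular cardinal above the final $\omega_2$ to $\omega_1$. The reason is the strong Friedman property. I then show, from large cardinals, that every instance of this property with countably many pieces has a solution in the image of an elementary embedding. The same holds for every instance of the forcing axiom for a forcing that adds no reals and preserves enough Aronszajn trees. Assuming in addition an unproven genericity principle, which follows from iterability, these solutions can be added without changing the continuum. The resulting model has an arbitrarily large continuum, the strong Friedman property for countable partitions holds everywhere above it, and $\SCFA$ is equivalent there to Aronszajn tree preservation at the continuum. The original question is not settled.
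\end{abstract}
\maketitle

\section{Introduction}

Fuchs \cite[Cor.~3.7]{Fuchs} proved that for a forcing notion that adds no reals, the bounded forcing axiom at $(\omega_1,2^\omega)$ is equivalent to the preservation of Aronszajn trees of height $\omega_1$ and width $2^\omega$. His main example is Jensen's class $\SC$ of subcomplete forcing notions \cite{Jensen}, and he ends by asking whether these principles for $\SC$ allow $2^\omega>\omega_2$. The same question for the full forcing axiom $\SCFA$ is recorded as open in the recent work of Fuchs and Sakai \cite{FS}, for the variant $\infty$-$\SCFA$. The usual way to bound the continuum from Martin's Maximum uses the strong Friedman property at $\omega_2$ \cite{FMS}. But $\SCFA$ yields that property only above $2^\omega$, and Sakai and Switzer \cite{SS} showed that $\SCFA$ is consistent with $\square_{\omega_1}$. One might therefore hope that a model of $\SCFA$ with a large continuum can be obtained by adding reals to a known model.

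The first result of this article is that this cannot work. The strong Friedman property at any regular cardinal, however large, codes the subsets of $\omega_1$ by ordinals of cofinality $\omega_1$. Unless cofinalities above $\omega_2$ are changed to $\omega_1$, a ground model of $\GCH$ supplies only $\omega_2$ many codes. The rest of the article develops a method for getting past this obstruction. It leads to the following theorem, in which $\SFP^\omega_\lambda$ is the strong Friedman property at $\lambda$ for countable partitions.

\medskip
\noindent\textbf{Main Theorem.} \emph{Assume that there is a proper class of supercompact cardinals and that the genericity principle $\GP$ of Definition \ref{defn:GP} holds in every forcing extension. Suppose that $\mu=2^\omega\ge\omega_2$ is regular. Then there is a forcing extension with the same $H_\mu$ in which $2^\omega=\mu$ and:
\begin{enumerate}[label=\textup{(\arabic*)}]
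\item $\SFP^\omega_\lambda$ holds for every regular $\lambda>2^\omega$.
\item For every forcing notion that adds no reals, the full forcing axiom is equivalent to Aronszajn tree preservation at $(\omega_1,2^\omega)$.
\end{enumerate}}
\medskip

Part (1) says that the principle responsible for the obstruction does not bound the continuum. Part (2) says that in this model, Fuchs's equivalence extends from the bounded forcing axiom to the unbounded one. In particular, $\SCFA$ holds there as soon as $\ATP_\SC(\omega_1,2^\omega)$ does.

This falls short of a solution in two ways. First, I do not know how to arrange $\ATP_\SC(\omega_1,2^\omega)$ in the model when $\mu>\omega_2$. Second, the Main Theorem is conditional. The principle $\GP$ follows from an iterability assumption in the style of Martin and Steel \cite{MS}, and I know neither that it is provable nor that it is consistent with supercompact cardinals. It enters the proof only through Lemma \ref{lem:transfer}. Sections \ref{sec:obstruction} and \ref{sec:external} do not use it.

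Section \ref{sec:obstruction} contains the obstruction, Theorem \ref{thm:counting}. The coding is that of Foreman, Magidor and Shelah \cite{FMS}, and comparing codes with an inner model is in the spirit of Caicedo and Veli\v{c}kovi\'c \cite{CV}. For separations between Friedman properties at different cardinals, see Jakob \cite{Jakob}.

Section \ref{sec:external} studies external solutions. Such a solution belongs to $\V$, but it solves the image of the given problem under an elementary embedding. Theorem \ref{thm:ATPexternal} obtains external solutions from Aronszajn tree preservation. Theorem \ref{thm:SFPexternal} obtains them outright for $\SFP^\omega$, including the instances that fail in $\V$. The main point there is a well-foundedness lemma for liftups of generic iterations.

In Section \ref{sec:internal}, the principle $\GP$ is used to turn an external solution into a forcing notion of Prikry type, and these forcing notions are iterated. Section \ref{sec:model} proves the Main Theorem and lists what remains open.

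\section{An obstruction}\label{sec:obstruction}

\subsection{The principles}

For a forcing notion $\Q$, the forcing axiom $\FA(\Q)$ says that any $\omega_1$ many dense subsets of $\Q$ are met by a filter. Following \cite{Fuchs}, $\ATP_\Q(\omega_1,\lambda)$ says that if $T$ is a tree of height $\omega_1$ with levels of size at most $\lambda$ and without a cofinal branch, then some condition of $\Q$ forces that $T$ still has no cofinal branch. For a class of forcing notions, these principles are required of each member. If $\Q$ forces that $\dot b$ is a cofinal branch, then a filter deciding each level of $\dot b$ yields such a branch in $\V$. So $\FA(\Q)$ implies $\ATP_\Q(\omega_1,\lambda)$ for all $\lambda$.

I write $S^\lambda_\omega$ for the set of ordinals below $\lambda$ of cofinality $\omega$. A function is \emph{normal} if it is strictly increasing and continuous.

\begin{defn}
Let $\lambda\ge\omega_2$ be regular. $\SFP^\omega_\lambda$ says: if $\langle A_n\mid n<\omega\rangle$ is a sequence of stationary subsets of $S^\lambda_\omega$, and $t:\omega_1\to\omega$ is a function whose nonempty fibers are stationary, then there is a normal $f:\omega_1\to\lambda$ with $f(\xi)\in A_{t(\xi)}$ for all $\xi$.
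\end{defn}

The strong Friedman property $\SFP_\lambda$ allows $\omega_1$ many pieces, and it implies $\SFP^\omega_\lambda$ by refining the partition. The only fact about subcompleteness that I need is the following.

\begin{fact}[{\cite[Obs.~5.5]{Fuchs}}]\label{fact:SFP}
If $\lambda>2^\omega$ is regular and $\lambda^\omega=\lambda$, then $\ATP_\SC(\omega_1,\lambda)$ implies $\SFP_\lambda$.
\end{fact}

\subsection{Counting codes}

\begin{thm}\label{thm:counting}
Assume $\SFP^\omega_\lambda$. Let $W$ be an inner model of $\ZFC$ containing disjoint sets $A_0,A_1\sub S^\lambda_\omega$ that are stationary in $\V$. Suppose that no regular cardinal of $W$ in the interval $[\omega_2,\lambda)$ has cofinality $\omega_1$ in $\V$. Then
\[2^{\omega_1}\le\Big|\bigcup_{\delta<\omega_2}\power(\delta)^W\Big|.\]
\end{thm}

\begin{proof}
Fix a partition $\langle D_i\mid i<\omega_1\rangle$ of $\omega_1$ into stationary sets. For each $\delta<\omega_2$ of cofinality $\omega_1$, fix a normal cofinal $h_\delta:\omega_1\to\delta$.

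Given $x\sub\omega_1$, let $f:\omega_1\to\lambda$ be normal and map $D_i$ into $A_1$ for $i\in x$ and into $A_0$ for $i\notin x$. Let $\gamma=\sup\ran(f)$ and $\delta=\cf^W(\gamma)$. Then $\delta$ is regular in $W$ and has cofinality $\omega_1$ in $\V$, so $\delta<\omega_2$. Choose a normal cofinal $g:\delta\to\gamma$ in $W$, and set $a=g^{-1}[A_1]\in\power(\delta)^W$. The normal functions $f$ and $g\circ h_\delta$ are both cofinal in $\gamma$, so they agree on a club. Hence
\[x=\{i<\omega_1\mid D_i\cap h_\delta^{-1}[a]\text{ is stationary}\}.\]
Thus the pair $(\delta,a)$ determines $x$.
\end{proof}

\begin{cor}\label{cor:GCH}
Suppose that $\V$ is a set generic extension of a model $W$ of $\GCH$, and that $\SCFA$ holds in $\V$, or just $\ATP_\SC(\omega_1,\lambda)$ for all $\lambda$. If $2^{\omega_1}>\omega_2$, then some regular cardinal of $W$ above $\omega_2^\V$ has cofinality $\omega_1$ in $\V$.
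\end{cor}

\begin{proof}
Let $\lambda=\lambda^\omega$ be regular and larger than both $2^\omega$ and the size of the forcing. Stationary subsets of $\lambda$ in $W$ remain stationary, and $|\power(\delta)^W|\le\omega_2$ for $\delta<\omega_2$. Apply Fact \ref{fact:SFP} and Theorem \ref{thm:counting}.
\end{proof}

So over a model of $\GCH$, it is not enough to use a forcing with the chain condition of the final $\omega_2$, followed by any cofinality preserving forcing. The proof also gives the following.

\begin{cor}
If a forcing notion preserves cofinalities and stationary subsets of $\omega_1$, and adds a new subset of $\omega_1$, then it forces that $\SCFA$ fails. In particular, $\SCFA$ fails after adding a Cohen real.
\end{cor}

\begin{proof}
Otherwise, run the proof of Theorem \ref{thm:counting} in the extension, with $W$ the ground model, $\lambda$ large and $\vec D\in W$. Then $\delta=\omega_1$, and $h_\delta$ can be the identity. So every $x\sub\omega_1$ is computed in $W$ from $a$ and $\vec D$.
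\end{proof}

\section{External solutions}\label{sec:external}

Throughout this section I assume that there is a proper class of Woodin cardinals.

\subsection{Systems and their types}

\begin{defn}
A \emph{system} on a cardinal $\chi$ is a sequence $\bR=\langle R_a\mid a\in[\omega_1]^{<\omega}\rangle$ with $R_a\sub{}^a\chi$. A \emph{partial solution} is a function $y:\xi\to\chi$, where $\xi\le\omega_1$, such that $y\rest a\in R_a$ for all finite $a\sub\xi$. If $\xi=\omega_1$, it is a \emph{solution}.

An \emph{external solution above $\theta$} consists of an extender ultrapower $j:\V\to M$, with $M$ transitive and $j\rest\theta=\mathrm{id}$, and a solution $s\in\V$ of $j(\bR)$.
\end{defn}

Here an extender ultrapower is the direct limit of a set sized directed system of ultrapowers, so long extenders are allowed. Using bijections, I will freely replace $\omega_1$ by another index set of that size, and $\chi$ by another set. Two kinds of systems will occur.

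\emph{Filters.} Let $\langle D_i\mid i<\omega_1\rangle$ be dense subsets of a forcing notion $\bS$. Use the index set $[\omega_1]^{<\omega}$, and require that $s(b)\in\bS$, that $s(\{i\})\in D_i$, and that $s(b)\le s(b')$ whenever $b'\sub b$. A solution generates a filter meeting every $D_i$, and $\bS$ forces that there is a solution.

\emph{Normal functions.} Let $\vec A$ and $t$ be an instance of $\SFP^\omega_\lambda$. Let $c$ assign to each $\eta\in S^\lambda_\omega$ a cofinal sequence $c_\eta:\omega\to\eta$. The system $\bR(\vec A,c,t)$ has unknowns $f(\xi)$ for $\xi<\omega_1$ and $w(\xi,n)$ for limit $\xi<\omega_1$ and $n<\omega$. It requires that $f$ is increasing, $f(\xi)\in A_{t(\xi)}$ and $w(\xi,n)<\xi$, and that $w(\xi,n)=\zeta$ implies $f(\zeta)>c_{f(\xi)}(n)$. A function $f$ is part of a solution exactly if it is normal and $f(\xi)\in A_{t(\xi)}$ for all $\xi$.

\medskip
For the rest of this section, let $\theta$ be supercompact. Given a system $\bR$ on $\chi\ge\theta$, fix an elementary $k:\V\to K$ with critical point $\theta$, such that $k(\theta)>\beth_3(\chi)$ and $K$ is closed under $\beth_3(\chi)$-sequences. Let
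\[\mathcal B=\bigcup_{a\in[\omega_1]^{<\omega}}\power({}^a\chi)\quad\text{and}\quad e=k\rest\mathcal B\in K.\]
The \emph{type} of a partial solution $y$ of $k(\bR)$ with domain $\xi<\omega_1$ is
\[\tp(y)=\langle u_a\mid a\in[\xi]^{<\omega}\rangle,\quad\text{where } u_a=\{B\in\mathcal B\mid y\rest a\in e(B)\}.\]
Let $T(\bR)$ be the set of types of the countable partial solutions that belong to $K$, ordered by extension. This tree belongs to $K$ and has size less than $k(\theta)$ there.

\begin{obs}\label{obs:abs}
If $u\in K$ is the type of a countable partial solution in some outer model of $K$, then $u\in T(\bR)$.
\end{obs}

Indeed, after enumerating $\xi$ in order type at most $\omega$, the finite approximations to such a partial solution form a tree in $K$, and well-foundedness is absolute. The same argument works in any transitive model of $\ZFC$ that has its own versions of $e$ and $k(\bR)$.

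\begin{lem}\label{lem:branch}
If $T(\bR)$ has a branch of length $\omega_1$, then $\bR$ has an external solution above $\theta$.
\end{lem}

\begin{proof}
The union of the branch is a coherent sequence $\langle u_a\mid a\in[\omega_1]^{<\omega}\rangle$ of $\theta$-complete ultrafilters with $R_a\in u_a$. Let $j:\V\to M$ be the direct limit of their ultrapowers. If $y\in K$ realizes the part of the sequence below $\xi$, then $[h]_{u_a}\mapsto k(h)(y\rest a)$ embeds the corresponding partial direct limit into $K$. Any countably many elements of $M$ come from one such partial limit, so $M$ is well-founded. By completeness, $j\rest\theta=\mathrm{id}$. Let $s(i)$ be represented by evaluation at $i$. By \L o\'s's theorem, $s$ solves $j(\bR)$.
\end{proof}

\subsection{From Aronszajn tree preservation}

\begin{thm}\label{thm:ATPexternal}
Suppose that $\bS$ adds no new $\omega$-sequences of ordinals below $\theta$, and that $\ATP_\bS(\omega_1,\lambda)$ holds for all $\lambda<\theta$. Then every system for which $\bS$ forces the existence of a solution has an external solution above $\theta$.
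\end{thm}

\begin{proof}
Let $\bR$ be such a system, let $H$ be $k(\bS)$-generic over $K$, and let $s\in K[H]$ solve $k(\bR)$. Each finite restriction of $s$ belongs to $K$. So for $\xi<\omega_1$, $\tp(s\rest\xi)$ is a countable sequence of elements of $\power(\mathcal B)^K$, a set of size less than $k(\theta)$ in $K$. By elementarity, $k(\bS)$ adds no such sequence. Thus $\tp(s\rest\xi)\in K$, and it belongs to $T(\bR)$ by Observation \ref{obs:abs}.

So $T(\bR)$ has height $\omega_1$, and $k(\bS)$ forces over $K$ that it has a cofinal branch. In $K$, tree preservation holds for $k(\bS)$ at all widths below $k(\theta)$. Hence the tree has a cofinal branch in $K$, and Lemma \ref{lem:branch} applies.
\end{proof}

\subsection{For the strong Friedman property}

The plan is to obtain a normal function as the critical sequence of a generic iteration of a countable model, and then to lift the last model so that it contains a given $V_\nu$. The difficulty is the well-foundedness of the liftup. For this I use the following theorem of Woodin. Here $p[T]$ denotes the projection of a tree $T$.

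\begin{fact}[Woodin, see {\cite[Thm.~4.5]{SteelDM}} and \cite{Wilson}]\label{fact:complement}
Let $\ell:\V\to L$ have critical point $\kappa$, with $V_\eta\sub L$ and $\ell(\kappa)>\eta$, where $\eta=|V_\eta|>\kappa$. Let $T$ be a tree on $Y\times Z$ with $Y\in V_\kappa$, and let $G$ be generic for $\Col(\omega,2^{2^\kappa})$. Then there is a tree $S\in\V[G]$ such that $p[S]$ and $p[\ell(T)]$ are complementary subsets of ${}^\omega Y$ in every extension of $\V[G]$ by a forcing of size less than $\eta$.
\end{fact}

The theorem is usually stated for $Y=\omega$. The general case follows by first collapsing $Y$.

Fix a limit ordinal $\nu>\omega_1$, a supercompact $\kappa>\nu$, a regular $\lambda>2^{2^\kappa}$, and stationary sets $A_n\sub S^\lambda_\omega$ for $n<\omega$. Let $\delta_0>\lambda$ be Woodin. Each $A_n$ is a condition in the full stationary tower $\P_{<\delta_0}$. A generic filter containing $A_n$ gives a well-founded ultrapower whose embedding $i$ has critical point $\lambda$ and satisfies $\lambda\in i(A_n)$; see \cite{LarsonTower}. Call such an ultrapower a \emph{step of color $n$}. An \emph{iteration} is a sequence of steps, each applied to the current model using the current images of $\vec A$ and $\delta_0$, with direct limits at limit stages. Iterations fix $V_{\nu+1}$ pointwise and add no subsets of $V_\nu$.

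\begin{fact}\label{fact:iterable}
Every iteration of $\V$ that exists in a generic extension has well-founded models.
\end{fact}

\begin{proof}
This is the argument of \cite[Lemma 3.10]{Woodin}. Let $(\alpha,\xi)$ be lexicographically least such that, in some generic extension, an iteration first becomes ill-founded at stage $\alpha$, and does so below the image of $\xi$. Since single steps are well-founded, $\alpha$ is a limit. So there are $\beta<\alpha$ and $\xi'<i_{0\beta}(\xi)$ such that the tail of the iteration, starting from its $\beta$-th model $M_\beta$, is ill-founded below the image of $\xi'$. This is visible in a rank initial segment of $M_\beta$. By $\Sigma^1_1$-absoluteness, a collapse extension of $M_\beta$ contains such an iteration. Hence the least pair of $M_\beta$ is below $i_{0\beta}(\alpha,\xi)$, contradicting elementarity.
\end{proof}

\begin{lem}\label{lem:key}
Let $\Theta>\delta_0$ be inaccessible and $q\in V_\Theta$. There are a countable transitive $N$ and an elementary $\sigma:N\to V_\Theta$, with $\nu,\vec A,\delta_0,q$ in its range, such that the following holds, where $\bar V=\sigma^{-1}(V_\nu)$. The last model $N'$ of any countable iteration of $N$ is well-founded, and there are no functions $f_m:\bar V\to\On$ in $N'$ and points $x_m\in V_\nu$, for $m<\omega$, with
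\[(x_m,x_{m+1})\in\sigma\big(\{(u,v)\mid f_{m+1}(v)<f_m(u)\}\big)\quad\text{for all }m.\]
\end{lem}

\begin{proof}
Suppose that every $\sigma$ fails. Let $\delta>\Theta$ be Woodin, and let $j:\V\to M\sub\V[g]$ be the generic embedding given by the countable stationary tower at $\delta$. Then $M$ is well-founded and closed under $\omega$-sequences in $\V[g]$, and $\delta=\omega_1^{\V[g]}$. So in $M$, the map $j\rest V_\Theta$ is one of the embeddings that fail. This gives a countable iteration of $V_\Theta$.

The same generic filters define an iteration $i:\V\to\V'$ in $\V[g]$, and the last model of the iteration of $V_\Theta$ is $i(V_\Theta)$. By Fact \ref{fact:iterable}, $\V'$ is well-founded. So there are $f_m:V_\nu\to i(\Theta)$ in $\V'$ and $x_m\in j(V_\nu)$ such that $(x_m,x_{m+1})\in j(E_m)$, where
\[E_m=\{(u,v)\mid f_{m+1}(v)<f_m(u)\}\in V_{\nu+1}.\]

In $\V$, for an ordinal $\alpha$, let $T_\alpha$ be the tree of finite sequences $\langle(F_m,h_m)\mid m<n\rangle$ with $F_m\sub V_\nu\times V_\nu$ and $h_m:V_\nu\to\alpha$, such that $h_{m+1}(v)<h_m(u)$ whenever $(u,v)\in F_m$ and $m+1<n$. The functions $f_m$ show that
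\[\vec E\in p[i(T_\Theta)].\]
On the other hand, $\vec E\notin p[T_\alpha]$ for every $\alpha$. For if $\vec h$ were a witness, then the ordinals $j(h_m)(x_m)$ would decrease.

Let $\eta=|V_\eta|>2^\delta$. Choose $\ell:\V\to L$ with critical point $\kappa$, such that $\ell(\kappa)>\eta$ and $L$ is closed under $\eta$-sequences. Then $\ell(T_\kappa)=T_{\ell(\kappa)}\supseteq T_\Theta$. Choose $G\in\V[g]$ generic over $\V$ for $\Col(\omega,2^{2^\kappa})$, and let $S\in\V[G]$ be given by Fact \ref{fact:complement} for $T_\kappa$. Since $\V[g]$ is an extension of $\V[G]$ by a forcing of size less than $\eta$, it follows that $\vec E\in p[S]$.

The critical point of $i$ is above $2^{2^\kappa}$, so $i$ extends to an elementary map from $\V[G]$ to $\V'[G]$. It fixes each $E_m$, so applying it pointwise to a branch of $S$ shows that $\vec E\in p[i(S)]$. Thus the projections of $i(S)$ and $i(T_{\ell(\kappa)})$ intersect. By absoluteness of well-foundedness, they intersect in $\V'[G]$. By elementarity, those of $S$ and $T_{\ell(\kappa)}$ intersect in $\V[G]$, a contradiction.
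\end{proof}

\begin{lem}\label{lem:liftup}
Let $\Theta$ and $q$ be as in Lemma \ref{lem:key}, and let $t:\omega_1\to\omega$. There are a transitive $\tilde N\supseteq V_\nu$ and $\tilde A,\tilde q\in\tilde N$ with
\[\langle V_\Theta,\in,\vec A,q,x\rangle_{x\in V_\nu}\equiv\langle\tilde N,\in,\tilde A,\tilde q,x\rangle_{x\in V_\nu},\]
and there is a normal $f:\omega_1\to\On$ with $f(\xi)\in\tilde A_{t(\xi)}$ for all $\xi$.
\end{lem}

\begin{proof}
Take $\sigma:N\to V_\Theta$ from Lemma \ref{lem:key}. Construct an iteration $\langle N_\xi,i_{\xi\zeta}\mid\xi\le\zeta\le\omega_1\rangle$ of $N$ whose $\xi$-th step has color $t(\xi)$. Generic filters exist because $N_\xi$ is countable for $\xi<\omega_1$. Write $N^*=N_{\omega_1}$ and $i=i_{0\omega_1}$. The critical points $\lambda_\xi=i_{0\xi}(\sigma^{-1}(\lambda))$ form a normal sequence, and $\lambda_\xi\in i(\sigma^{-1}(A_{t(\xi)}))$.

Now form the liftup of $N^*$ by $\sigma$. Its elements are the classes $[x,h]$, where $x\in V_\nu$ and $h\in N^*$ is a function with domain $\bar V$. Membership is defined by
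\[[x,h]\in[y,h']\iff(x,y)\in\sigma\big(\{(u,v)\mid h(u)\in h'(v)\}\big),\]
and equality is defined likewise. This makes sense because $N$ and $N^*$ have the same subsets of $\bar V$, and \L o\'s's theorem holds. Suppose that $[x_m,h_m]$, $m<\omega$, were an $\in$-descending sequence. All the $h_m$ come from a single $N_\xi$ with $\xi<\omega_1$. Composing their preimages with the rank function would then contradict Lemma \ref{lem:key}. So the liftup is isomorphic to a transitive $\tilde N$. Let $\tau:N^*\to\tilde N$ be the canonical embedding.

If $h$ maps into $\bar V$, then $h\in N$, and $[x,h]\mapsto\sigma(h)(x)$ is an isomorphism from the members of $\tau(\bar V)$ onto $V_\nu$. So $\tau(\bar V)=V_\nu$, and $[x,\mathrm{id}]=x$. Let $\tilde A$ and $\tilde q$ be the images of $\vec A$ and $q$ under $\tau\circ i\circ\sigma^{-1}$. Since $i$ is elementary and fixes $\bar V$ pointwise, \L o\'s's theorem gives the stated elementary equivalence.

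Finally, let $f(\xi)=\tau(\lambda_\xi)$. Each $\lambda_\xi$ has cofinality $\omega$ in $N^*$, so $\tau$ is continuous at it. Hence $f$ is normal.
\end{proof}

\begin{thm}\label{thm:SFPexternal}
Let $\lambda>2^{2^\theta}$ be regular. Then every system $\bR=\bR(\vec A,c,t)$ for an instance of $\SFP^\omega_\lambda$ has an external solution above $\theta$.
\end{thm}

\begin{proof}
Take $\chi=\lambda$ and $\nu=\lambda+\omega+\omega<k(\theta)$. Then $t$, $\mathcal B$ and all countable sequences of subsets of $\mathcal B$ indexed by some $[\xi]^{<\omega}$ belong to $V_\nu^K$. Apply Lemma \ref{lem:liftup} inside $K$, with $k(\theta)$ as the supercompact cardinal, to $k(\vec A)$, $t$ and $q=(k(c),e)$. This gives $\tilde N$, $\tilde A$, $\tilde q=(\tilde c,\tilde e)$ and $f$. The function $f$ extends to a solution $s\in K$ of the system $\bR(\tilde A,\tilde c,t)$ of $\tilde N$.

For finite $a\sub\omega_1$, let $u_a=\{B\in\mathcal B\mid s\rest a\in\tilde e(B)\}$. For $\xi<\omega_1$, the sequence $u^\xi=\langle u_a\mid a\in[\xi]^{<\omega}\rangle$ belongs to $V_\nu^K\sub\tilde N$. By the argument for Observation \ref{obs:abs}, $\tilde N$ satisfies that $u^\xi$ is the type, computed from $\tilde e$, of a partial solution of $\bR(\tilde A,\tilde c,t)$. By elementary equivalence, $u^\xi$ is the type of a partial solution of $k(\bR)$ in $K$. So the $u^\xi$ form a branch of $T(\bR)$, and Lemma \ref{lem:branch} applies.
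\end{proof}

\section{From external solutions to solutions}\label{sec:internal}

\subsection{The genericity principle}

\begin{defn}\label{defn:GP}
$\GP$ is the following statement. Let $M$ be a transitive extender ultrapower of $\V$, let $\rho$ be an ordinal and let $A\sub\rho$. Then there are an inaccessible cardinal $\Theta>\rho$ of $M$, a transitive set $N\supseteq V_\rho^M$ with
\[\langle N,\in,x\rangle_{x\in V_\rho^M}\equiv\langle V_\Theta^M,\in,x\rangle_{x\in V_\rho^M},\]
and a filter $H\in\V$, generic over $N$ for a forcing in $N$, such that $A\in N[H]$.
\end{defn}

Here is where the principle comes from. Let $N_0$ be the transitive collapse of an elementary submodel of $V_\Theta^M$ that contains $V_\rho^M\cup\{\rho\}$, where $M$ has a Woodin cardinal between $\rho$ and $\Theta$. Suppose that $N_0$ is $(|N_0|^++1)$-iterable in $\V$ for normal trees with critical points above $\rho$. Then Woodin's genericity iteration (see \cite[\S7.2]{SteelOutline}) produces an iterate $N$ over which $A$ is generic for the extender algebra, and this $N$ is as required.

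Some caution is in order, since Neeman and Steel \cite{NS} refuted the unrestricted unique and cofinal branches hypotheses. However, $\GP$ needs only one successful iteration, and this may take place as far above the extender defining $M$ as one likes.

\begin{lem}\label{lem:transfer}
Assume $\GP$. If $\bR$ has an external solution above $\theta$ and $\omega_1\le\nu<\theta$, then some forcing notion adds a solution of $\bR$ without adding subsets of $\nu$.
\end{lem}

\begin{proof}
Let $j:\V\to M$ and $s$ be the external solution. Choose a limit ordinal $\rho>\nu$ such that $j(\bR)\in V_\rho^M$ and $s$ is coded, by G\"odel pairing, by a set $A\sub\rho$. Let $\Theta$, $N$ and $H$ be given by $\GP$. Since $j$ fixes every subset of $\nu$, we have $\power(\nu)\sub V_\rho^M\sub N$. As $N[H]\sub\V$, the models $N$ and $N[H]$ have the same subsets of $\nu$. Also, $s\in N[H]$.

Some condition in $H$ forces these two facts. So $N$ satisfies that there is a forcing that adds a solution of $j(\bR)$ and no subsets of $\nu$. The same is then true in $V_\Theta^M$, and hence in $M$. Now use the elementarity of $j$.
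\end{proof}

\subsection{Forcing of Prikry type}

Fix an uncountable regular cardinal $\mu$.

\begin{defn}
A triple $\langle\Q,\le,\le^*\rangle$ is \emph{$\mu$-Prikry} if $\le^*$ is a preorder contained in $\le$, every condition has a $\le^*$-extension deciding any given sentence of the forcing language, and every $\le^*$-decreasing sequence of length at most $\mu$ has a $\le^*$-lower bound.
\end{defn}

Such a forcing adds no subsets of $\mu$. The following converse is known; see \cite{BTW}. Its proof goes back to Keisler and Tarski \cite{KT}.

\begin{lem}\label{lem:ultrafilters}
If $\nu>\mu$ is strongly compact, then every forcing that adds no subsets of $\nu$ is equivalent to a $\mu$-Prikry forcing.
\end{lem}

\begin{proof}
Let $\B$ be its complete Boolean algebra, and let $b\in\B$ be nonzero. Consider the $L_{\nu\nu}$-theory describing an ultrafilter on $\B$ that contains $b$ and respects meets of fewer than $\nu$ elements. A subtheory of size less than $\nu$ mentions fewer than $\nu$ elements of $\B$. Some nonzero $b'\le b$ decides all of them, and so the subtheory is satisfiable. By strong compactness, such an ultrafilter exists.

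Now force with pairs $(b,U)$, where $U$ is such an ultrafilter and $b\in U$. Let $(b',U')\le(b,U)$ if $b'\le b$, and let $(b',U')\le^*(b,U)$ if in addition $U'=U$.
\end{proof}

Let $\kappa>\mu$ be supercompact, and let $F:\kappa\to V_\kappa$ be a Laver function. I use Gitik's Easton support iteration of Prikry type forcing \cite[\S6]{Gitik}. Call $\alpha<\kappa$ \emph{active} if $\alpha>\mu$ is inaccessible, $\P_\beta\in V_\alpha$ for all $\beta<\alpha$, and $F(\alpha)$ is a $\P_\alpha$-name $\dot\Q_\alpha$ for a $\mu$-Prikry forcing.

A condition in $\P_\beta$ is a function $p$ whose domain $\supp(p)\sub\beta$ consists of active ordinals and is bounded below every inaccessible cardinal. Each $p(\alpha)$ is a name for an element of $\dot\Q_\alpha$. Let $q\le p$ if $\supp(q)\supseteq\supp(p)$, $q\rest\alpha\forces q(\alpha)\le p(\alpha)$ for all $\alpha\in\supp(p)$, and the set
\[b(q,p)=\{\alpha\in\supp(p)\mid q\rest\alpha\not\forces q(\alpha)\le^*p(\alpha)\}\]
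is finite. Let $q\le^*p$ if this set is empty. Write $\P=\P_\kappa$. Then $|\P|\le\kappa$, and the restriction maps are projections.

\begin{lem}\label{lem:Prikry}
$\P$ is $\mu$-Prikry.
\end{lem}

\begin{proof}
For the closure, take the union of the supports and choose lower bounds coordinate by coordinate. This is possible because all active ordinals exceed $\mu$.

For the Prikry property, fix $p$ and a sentence $\varphi$, and write $\varphi^0=\varphi$ and $\varphi^1=\neg\varphi$. Call $r\in\P$ \emph{pure above $\alpha$} if for every $\beta\in\supp(p)$ above $\alpha$, we have $\beta\in\supp(r)$ and $r\rest\beta\forces r(\beta)\le^*p(\beta)$. Let $\psi^n_\alpha$ be the sentence of the forcing language of $\P_{\alpha+1}$ saying that some $r\in\P$ with $r\rest(\alpha+1)$ in the generic filter is pure above $\alpha$ and forces $\varphi^n$.

\begin{enumerate}
\item[$(*)$] If $u\in\P_{\alpha+1}$ forces $\psi^n_\alpha$, then some $r$ with $r\rest(\alpha+1)=u$ is pure above $\alpha$ and forces $\varphi^n$.
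\end{enumerate}
To see this, choose a maximal antichain of conditions $u_\iota\le u$, with witnesses $r_\iota$ such that $u_\iota\le r_\iota\rest(\alpha+1)$. Above $\alpha$, let the support of $r$ be the union of the supports of the $r_\iota$. This is a legitimate support, since all later active ordinals exceed $|\P_{\alpha+1}|$. Let $r(\beta)$ be a name that $u_\iota$ forces to equal $r_\iota(\beta)$ whenever $\beta\in\supp(r_\iota)$. Replacing $u$ by $u_\iota$ in $r$ gives an extension of $r_\iota$, and these conditions are predense below $r$. This proves $(*)$.

Define $p^*\le^*p$, with the same support, by letting $p^*(\alpha)$ name a $\le^*$-extension of $p(\alpha)$ that decides $\psi^0_\alpha$ and $\psi^1_\alpha$. Consider the conditions $q\le p$ that decide $\varphi$ and satisfy $q\rest\alpha\forces q(\alpha)\le p^*(\alpha)$ for all $\alpha\in\supp(p)$ with $\alpha\le\max b(q,p)$. Any extension of $p^*$ deciding $\varphi$ is one of them. Choose such a $q$ with $b(q,p)$ as small as possible.

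Suppose that $b(q,p)$ is nonempty, with maximum $\alpha$, and that $q\forces\varphi^n$. Then $q\rest(\alpha+1)$ forces $\psi^n_\alpha$. By the choice of $p^*(\alpha)$, so does $(q\rest\alpha)^\frown p^*(\alpha)$. Now $(*)$ gives another condition $r$ of the same kind with $b(r,p)=b(q,p)\setminus\{\alpha\}$, a contradiction. So $q\le^*p$.
\end{proof}

\begin{lem}\label{lem:reflect}
Let $G$ be $\P$-generic. In $\V[G]$, every system for which some $\mu$-Prikry forcing adds a solution already has a solution.
\end{lem}

\begin{proof}
Let $\bR$ be a system on $\chi$, and let $\dot\Q$ name the forcing. Choose a supercompactness embedding $j:\V\to M$ with critical point $\kappa$ and $j(F)(\kappa)=\dot\Q$, where $M$ is closed enough to contain $j\rest\chi$ and to agree with $\V$ about $\dot\Q$. Then $\kappa$ is active in $j(\P)$, and $j(\P)_\kappa=\P$.

Let $G^*\supseteq G$ be $j(\P)$-generic. Since $j$ fixes each condition of $\P$, it extends to $j:\V[G]\to M[G^*]$. Stage $\kappa$ adds a solution $s$ of $\bR$, and $j\circ s\in M[G^*]$. For finite $a$ we have $(j\circ s)\rest a=j(s\rest a)\in j(R_a)$. So $j(\bR)$ has a solution in $M[G^*]$, and $\bR$ has one in $\V[G]$.
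\end{proof}

\section{The model}\label{sec:model}

\begin{proof}[Proof of the Main Theorem]
Choose supercompact cardinals $\mu<\kappa<\nu<\theta$, and let $G$ be generic for the iteration $\P$ of length $\kappa$. By Lemma \ref{lem:Prikry}, $\V_1=\V[G]$ has no new subsets of $\mu$. Since $|\P|\le\kappa$, all supercompact cardinals above $\kappa$ remain supercompact in $\V_1$. Lemmas \ref{lem:transfer}, \ref{lem:ultrafilters} and \ref{lem:reflect} together show:
\begin{enumerate}
\item[$(\dagger)$] In $\V_1$, every system with an external solution above $\theta$ has a solution.
\end{enumerate}
In $\V_1$, let $\chi=2^{2^\theta}$ and $\C=\Col(\mu,\chi)$, so that $|\C|=\chi$. Let $h$ be $\C$-generic over $\V_1$. The model is $\V_1[h]$. Since $\C$ is ${<}\mu$-closed, this model has the same $H_\mu$ as $\V$, and it satisfies $2^\omega=\mu=|\chi|$.

For (1), let $\lambda>\mu$ be regular in $\V_1[h]$, and let $\vec A,t$ be an instance of $\SFP^\omega_\lambda$. Then $\lambda>\chi=|\C|$, so each $A_n$ contains a set $A'_n\in\V_1$ that is stationary in $\V_1$. By the closure of $\C$, both $\langle A'_n\mid n<\omega\rangle$ and $t$ belong to $\V_1$. By Theorem \ref{thm:SFPexternal} and $(\dagger)$, this instance has a solution in $\V_1$. The same function works for $\vec A$.

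For (2), only the implication from tree preservation to the forcing axiom needs proof. Suppose that $p\in\C$ forces that $\dot\Q$ adds no reals, that $\ATP_{\dot\Q}(\omega_1,2^\omega)$ holds, and that $\dot D_i$ is dense in $\dot\Q$ for $i<\omega_1$. It suffices to find an extension of $p$ forcing that some filter meets all the $\dot D_i$. Work in $\V_1$, and let $\bS=\C_{\le p}*\dot\Q$.

The forcing $\bS$ satisfies the hypotheses of Theorem \ref{thm:ATPexternal}. First, $\C$ adds no $\omega$-sequences of ordinals. After forcing with $\C$, an $\omega$-sequence of ordinals below $\theta$ is coded by a real, so $\dot\Q$ adds none of those either. Second, let $T$ be a tree of height $\omega_1$ and width less than $\theta$ without a cofinal branch. Since $\mu\ge\omega_2$, $\C$ adds no cofinal branch to $T$, and afterwards $T$ has width at most $2^\omega$. So $\bS$ does not force that $T$ has a cofinal branch.

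Apply Theorem \ref{thm:ATPexternal} and $(\dagger)$ to the filter system for $\bS$ and the dense sets $\{(r,\dot q)\mid r\forces\dot q\in\dot D_i\}$. This gives a solution $\langle(r_b,\dot q_b)\mid b\in[\omega_1]^{<\omega}\rangle$. The $r_b$ form a directed family of size $\omega_1<\mu$, so their union $r$ is a condition below $p$. It forces that the $\dot q_b$ generate a filter meeting every $\dot D_i$. This last step is familiar from the preservation of forcing axioms under directed closed forcing \cite{LarsonSep}.
\end{proof}

One may add Cohen reals before starting, so $\mu$ can be arbitrarily large. Since subcomplete forcing adds no reals, the following is immediate.

\begin{cor}
Assume the large cardinal and genericity hypotheses of the Main Theorem. For every regular $\mu\ge\omega_2$ with $\mu^\omega=\mu$, there is a forcing extension in which $2^\omega=\mu$, $\SFP^\omega_\lambda$ holds for all regular $\lambda>\mu$, and $\SCFA$ is equivalent to $\ATP_\SC(\omega_1,2^\omega)$.
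\end{cor}

If the ground model satisfies $\GCH$ and $\mu>\omega_2$, then by Theorem \ref{thm:counting}, this construction changes the cofinality of some regular cardinal above $\omega_2$ to $\omega_1$. Three questions remain. The first concerns the hypothesis.

\begin{question}
Does the conclusion of Lemma \ref{lem:transfer} follow from large cardinals alone?
\end{question}

Lemma \ref{lem:liftup} is limited to countable partitions because a countable model contains only countably many of the given stationary sets.

\begin{question}
Does Theorem \ref{thm:SFPexternal} hold for partitions into $\omega_1$ many pieces?
\end{question}

Finally, under the hypotheses of the Main Theorem, a positive answer to the next question would yield a model of $\SCFA$ with $2^\omega>\omega_2$.

\begin{question}
Can $\V$ be prepared so that $\mu>\omega_2$ and $\ATP_\SC(\omega_1,2^\omega)$ holds in $\V_1[h]$?
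\end{question}

\end{document}
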